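\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[scale=0.8,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\rank}{rank}

\title{The complexity of $k$-factor-criticality and $k$-extendability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$k$-factor-critical} if the deletion of any $k$ vertices leaves a graph with a perfect matching. The notion was introduced by Favaron and by Yu as a vertex counterpart of the $k$-extendable graphs of Plummer. Hackfeld and Koster proved that recognizing $k$-extendable graphs is coNP-complete when $k$ is part of the input. In this paper, we show that $k$-factor-critical graphs can be recognized in deterministic polynomial time, with $k$ part of the input; consequently, the largest such $k$ can be computed in polynomial time. Moreover, we show that $k$-extendability is not fixed-parameter tractable unless $\mathrm{FPT}=\mathrm{W}[1]$, and that it cannot be decided in time $g(k)n^{o(k/\log k)}$ unless the Exponential Time Hypothesis fails.
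\end{abstract}

\section{Introduction}

All graphs are finite and simple, and terminology not given here is that of \cite{LP86}. Let $G=(V,E)$ be a graph on $n$ vertices. For an integer $k$ with $0\le k\le n-2$ and $k\equiv n\pmod 2$, the graph $G$ is \emph{$k$-factor-critical} if $G-X$ has a perfect matching for every set $X$ of $k$ vertices. The cases $k=1$ and $k=2$ give the factor-critical and the bicritical graphs, on which the decomposition theory of matchings is built. The general notion is due to Favaron \cite{Fav96} and Yu \cite{Yu93}. Following Plummer \cite{Plu80}, a connected graph with a perfect matching and at least $2k+2$ vertices is \emph{$k$-extendable} if every matching of size $k$ lies in a perfect matching.

Both properties can be tested by $n^{O(k)}$ matching computations, and it is natural to ask whether this search can be avoided. For extendability the question is known as Plummer's problem. Lakhal and Litzler \cite{LL98} gave a polynomial algorithm for bipartite graphs. Hackfeld and Koster \cite{HK18} proved that the problem is coNP-complete for general graphs. For factor-criticality, Favaron \cite{Fav96} and Yu \cite{Yu93} gave a condition of Tutte type, and Aldred, Holton, Lou and Zhong \cite{AHLZ04} gave a characterization by disjoint alternating paths. These criteria range over all vertex sets, or over all sets of $k$ vertices. We are not aware of a deterministic algorithm that is polynomial in both $n$ and $k$. Nor are we aware of an answer to the question whether extendability can be decided in time $g(k)n^{O(1)}$ for some function $g$. The following two theorems settle these questions.

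\begin{theorem}\label{th:main1}
There is a deterministic polynomial-time algorithm that, given a graph $G$ and an integer $k$, decides whether $G$ is $k$-factor-critical. If it is not, the algorithm returns a set $X$ of $k$ vertices such that $G-X$ has no perfect matching.
\end{theorem}

\begin{theorem}\label{th:main2}
Deciding whether a graph fails to be $k$-extendable is $\mathrm{W}[1]$-hard with parameter $k$. Unless the Exponential Time Hypothesis fails, it cannot be done in time $g(k)n^{o(k/\log k)}$ for any function $g$. Both statements hold even for $(k-1)$-extendable graphs.
\end{theorem}

Theorem \ref{th:main1} also gives polynomial algorithms for the largest $k$ such that $G$ is $k$-factor-critical, and for recognizing minimal $k$-factor-critical graphs. Zhang, Wang and Lou \cite{ZWL07} proved that, for $k\ge (n+2)/4$, a nonbipartite graph is $k$-extendable if and only if it is $2k$-factor-critical. Together with \cite{LL98}, Theorem \ref{th:main1} therefore solves Plummer's problem in polynomial time in this range.

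Our algorithm rests on the work of Cunningham and Geelen \cite{CG97} on path-matchings. It allows us to compute the relevant minimum up to an error of two, which is caused by the parities of two components. The new step is Lemma \ref{lem-key}, which removes this error. Finding a minimizer of a given parity by guessing a few elements is an idea from submodular minimization, see \cite{GR95,NSZ19}. Our minimizers need not be closed under intersection, and we replace that property by an argument on how three separators can cross.

Section 2 collects the tools. Theorem \ref{th:main1} is proved in Section 3, and Theorem \ref{th:main2} in Section 4.

\section{Preliminaries}

For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. The number of odd components of $G-S$ is denoted by $o(G-S)$. We call
$$\sigma(S)=|S|-o(G-S)$$
the \emph{surplus} of $S$. Note that $\sigma(S)\equiv n\pmod 2$. For distinct nonadjacent vertices $s$ and $t$, let $\mu(s,t)$ be the minimum surplus of a set $S\subseteq V\setminus\{s,t\}$ such that $s$ and $t$ lie in different components of $G-S$. Such a set is said to \emph{separate} $s$ from $t$.

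\subsection{Basic results}

By Tutte's theorem, a graph of even order with no perfect matching has a set $A$ whose deletion leaves at least $|A|+2$ odd components. A graph $H$ is \emph{factor-critical} if $H-v$ has a perfect matching for every vertex $v$. In that case
\begin{equation}\label{eq-fc}
o(H-U)\le |U|-1\quad\mbox{for every nonempty } U\subseteq V(H),
\end{equation}
as one sees from a perfect matching of $H-v$ with $v\in U$.

\begin{lemma}[Gallai, see \cite{LP86}]\label{lem-gallai}
If every vertex of a graph is missed by some maximum matching, then every component of the graph is factor-critical.
\end{lemma}

The next lemma is a form of the criterion in \cite{Fav96,Yu93}.

\begin{lemma}\label{lem-mu}
Let $0\le k\le n-2$ and $k\equiv n\pmod 2$. Then $G$ is $k$-factor-critical if and only if $\mu(s,t)\ge k$ for all distinct nonadjacent vertices $s$ and $t$. From a separating set of surplus less than $k$, one can find in polynomial time a set $X$ of $k$ vertices such that $G-X$ has no perfect matching.
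\end{lemma}

\begin{proof}
Suppose that $|X|=k$ and $G-X$ has no perfect matching. Take $A\subseteq V\setminus X$ with $o(G-X-A)\ge |A|+2$. Then $X\cup A$ separates two vertices and has surplus at most $k-2$.

Conversely, suppose that $G-S$ is disconnected and $\sigma(S)<k$. If $|S|\ge k$, then $o(G-S)>|S|-k$, so any $k$ vertices of $S$ will do for $X$. If $|S|<k$, split $V\setminus S$ into two nonempty sets with no edge between them. Discarding at most one vertex from each, we obtain two odd sets whose total size is even and at least $n-k-1$, hence at least $n-k$. They contain odd subsets of total size exactly $n-k$. Let $X$ consist of all other vertices.
\end{proof}

The \emph{Tutte matrix} $T$ of $G$ is the skew-symmetric $V\times V$ matrix with $T_{uv}=-T_{vu}=\pm x_{uv}$ for $uv\in E$ and with zeros elsewhere, where the $x_{uv}$ are independent indeterminates over $\mathbb Q$. We write $T[I,J]$ for the submatrix with rows $I$ and columns $J$. It is well known that $T[X,X]$ is nonsingular if and only if $G[X]$ has a perfect matching, and that its rank is twice the matching number of $G[X]$, see \cite{LP86}.

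\begin{lemma}[\cite{CG97}]\label{lem-CG}
Given $G$ and $I,J\subseteq V$, the rank of $T[I,J]$ can be computed in deterministic polynomial time.
\end{lemma}

A row or column of a matrix is \emph{essential} if its deletion lowers the rank, and \emph{inessential} otherwise. A row is inessential exactly when some vector of the left kernel is nonzero in that coordinate. This gives the following facts, which also hold with rows and columns interchanged.

\begin{observation}\label{ob}
\begin{enumerate}[(i)]
\item Deleting $q$ rows lowers the rank by $q$ if and only if each of them is essential. In that case the set of inessential rows does not change.
\item An inessential row stays inessential when columns are deleted.
\end{enumerate}
\end{observation}

We shall also use the fact that a basis of the rows and a basis of the columns meet in a nonsingular submatrix.

\subsection{Reduced pairs}

Throughout the remainder of this section and in Section 3,
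\begin{enumerate}[(i)]
\item $s$ and $t$ are two fixed distinct nonadjacent vertices of $G$, and
\item $I^*=V\setminus N[t]$ and $J^*=V\setminus N[s]$.
\end{enumerate}
Row $s$ and column $t$ of $T[I^*,J^*]$ are zero. For $I\subseteq I^*$ and $J\subseteq J^*$, put
$$f(I,J)=\rank T[I,J]+n-|I|-|J|,\qquad \varphi=f(I^*,J^*).$$
Deleting a row or a column never decreases $f$, so $f(I,J)\ge\varphi$. We call $(I,J)$ a \emph{reduced pair} if $f(I,J)=\varphi$ and all rows and columns of $T[I,J]$ are inessential.

Let $\alpha(J)$ be the set of inessential rows of $T[I^*,J]$, and let $\beta(I)$ be the set of inessential columns of $T[I,J^*]$. By Observation \ref{ob}(ii), both maps reverse inclusion. Moreover, $s\in\alpha(J)$ and $t\in\beta(I)$ for all $I$ and $J$. Let $Z$ be the set of essential columns of $T[I^*,J^*]$.

\begin{lemma}\label{lem-pairs}
\begin{enumerate}[(i)]
\item If $(I,J)$ is a reduced pair, then $I=\alpha(J)$, $J=\beta(I)$ and $J^*\setminus J\subseteq Z$.
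\item For every $R\subseteq Z$, the set $\alpha(J^*\setminus R)$ is the first member of a reduced pair, and
\begin{equation}\label{eq-union}
\alpha(J^*\setminus R)=\alpha(J^*)\cup\bigcup_{z\in R}\alpha(J^*\setminus\{z\}).
\end{equation}
\item If $(I_1,J_1)$ and $(I_2,J_2)$ are reduced pairs, then $J_1\cup J_2$ is the second member of a reduced pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\varphi\le f(I^*,J)\le f(I,J)=\varphi$. By Observation \ref{ob}(i), the columns in $J^*\setminus J$ are essential in $T[I^*,J^*]$, the rows in $I^*\setminus I$ are essential in $T[I^*,J]$, and $\alpha(J)=I$. By symmetry, $\beta(I)=J$.

(ii) Put $I=\alpha(J^*\setminus R)$. By Observation \ref{ob}(i), $f(I,J^*\setminus R)=\varphi$ and all rows of $T[I,J^*\setminus R]$ are inessential. Deleting the essential columns of this matrix gives a reduced pair.

For $z\in Z$, deleting column $z$ enlarges the left kernel of $T[I^*,J^*]$. So there is a vector $y_z$ such that $y_zT[I^*,J^*]$ is the unit vector at $z$. The left kernel of $T[I^*,J^*\setminus R]$ is then spanned by the left kernel of $T[I^*,J^*]$ and the vectors $y_z$, $z\in R$. Taking supports gives (\ref{eq-union}).

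(iii) Apply (i) and (ii) with rows and columns interchanged. They show that $\beta(I_1\cap I_2)$ is the second member of a reduced pair, and that it equals $\beta(I_1)\cup\beta(I_2)=J_1\cup J_2$.
\end{proof}

By (i), two reduced pairs satisfy $I_1\subseteq I_2$ if and only if $J_1\supseteq J_2$, and either member of a reduced pair determines the other. A reduced pair $(I,J)$ partitions $V$ into the four sets
$$K=I\setminus J,\qquad L=J\setminus I,\qquad C=I\cap J,\qquad S=V\setminus(I\cup J),$$
where $s\in K$ and $t\in L$. For a pair $(I_i,J_i)$ we write $K_i,L_i,C_i,S_i$. A \emph{cell} of the pair is the vertex set of a component of $G[C]$.

\subsection{Properties}

Parts (i) and (ii) of the next proposition belong to the structure theory of path-matchings, see \cite{CG97,SS04}. We include the short proof.

\begin{prop}\label{prop-structure}
Let $(I,J)$ be a reduced pair with $c$ cells. Then
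\begin{enumerate}[(i)]
\item no edge joins two different sets among $K$, $L$ and $C$;
\item every cell induces a factor-critical graph, $\rank T[I,J]=|C|-c$, and $\varphi=|S|-c$;
\item $K=V\setminus N[J]$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Otherwise there is an edge $uv$ with $u\in I$ and $v\in J$ whose ends are not both in $C$. Then $x_{uv}$ occurs only once in $T[I,J]$. Choose a basis $I'$ of the rows avoiding $u$, and a basis $J'$ of the columns avoiding $v$. In the determinant of $T[I'\cup\{u\},J'\cup\{v\}]$, the coefficient of $x_{uv}$ is $\pm\det T[I',J']\neq0$. This contradicts $\rank T[I,J]=|I'|$.

(ii) By (i), all nonzero entries of $T[I,J]$ lie in $T[C,C]$. For $v\in C$, take a basis $B$ of the rows of $T[C,C]$ avoiding $v$. By skew-symmetry, $B$ is also a basis of the columns, so $G[B]$ has a perfect matching. This is a maximum matching of $G[C]$ missing $v$. By Lemma \ref{lem-gallai}, the cells induce factor-critical graphs. Hence the rank is $|C|-c$, and
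$$\varphi=|C|-c+n-(|K|+|C|)-(|L|+|C|)=|S|-c.$$

(iii) By (i), $K$ is disjoint from $N[J]$. Conversely, let $v\notin N[J]$. Since $t\in J$, we have $v\in I^*$. Row $v$ of $T[I^*,J]$ is zero, so $v\in\alpha(J)=I$. Thus $v\in K$.
\end{proof}

\begin{prop}\label{prop-surplus}
Let $(I,J)$ be a reduced pair, and let $\varepsilon$ be the number of odd sets among $K$ and $L$. Then $N(I)$ separates $s$ from $t$, $\sigma(N(I))\le\varphi-\varepsilon$, and $\varepsilon\equiv n-\varphi\pmod 2$.
\end{prop}

\begin{proof}
The first statement holds because $s\in I$ and $I\cap N[t]=\emptyset$. By Proposition \ref{prop-structure}, $N(I)\subseteq S$, and the $c$ cells are odd components of $G-N(I)$. If $K$ is odd, it contains a further odd component. If $N(I)=S$ and $L$ is odd, then $L$ contains one more. If $N(I)\ne S$, then $|N(I)|\le|S|-1$. In each case $\sigma(N(I))\le |S|-c-\varepsilon=\varphi-\varepsilon$. Finally, $n\equiv |S|+c+\varepsilon\equiv\varphi+\varepsilon\pmod 2$.
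\end{proof}

\section{Proof of Theorem \ref{th:main1}}

The theorem will follow from the next lemma, which is proved in Section 3.2.

\begin{lemma}\label{lem-key}
If some reduced pair has $|K|$ odd, then there is a reduced pair $(I,J)$ with $|K|$ odd such that $I=\alpha(J^*\setminus R)$ for some $R\subseteq Z$ with $|R|\le2$.
\end{lemma}

\noindent\emph{Proof of Theorem \ref{th:main1}.}
Write $\mu=\mu(s,t)$. We show that
\begin{equation}\label{eq-formula}
\mu=\min\big\{\sigma\big(N(\alpha(J^*\setminus R))\big):R\subseteq Z,\ |R|\le 2\big\}.
\end{equation}
By Lemma \ref{lem-pairs}(ii) and Proposition \ref{prop-surplus}, each set $N(\alpha(J^*\setminus R))$ separates $s$ from $t$. So it suffices to find one of them with surplus at most $\mu$.

Let $S_0$ be a maximal set of surplus $\mu$ that separates $s$ from $t$. Let $K_0$ and $L_0$ be the vertex sets of the components of $G-S_0$ containing $s$ and $t$, respectively. Every other component $H$ is factor-critical. Indeed, if $H$ is even, adding one of its vertices to $S_0$ does not increase the surplus. If $H$ is odd and $H-v$ has no perfect matching, take $A\subseteq V(H-v)$ with $o(H-v-A)\ge|A|+2$; adding $A\cup\{v\}$ to $S_0$ does not increase the surplus. Both cases contradict the choice of $S_0$.

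Put $I_0=V\setminus(S_0\cup L_0)$ and $J_0=V\setminus(S_0\cup K_0)$. Then $I_0\subseteq I^*$ and $J_0\subseteq J^*$. Apart from zero rows and columns, $T[I_0,J_0]$ is the direct sum of the Tutte matrices of the other components, say $c$ in number. Since these are factor-critical, all rows and columns of $T[I_0,J_0]$ are inessential, and
\begin{equation}\label{eq-two}
\varphi\le f(I_0,J_0)=|S_0|-c\le\mu+2.
\end{equation}
The last inequality is an equality only if $K_0$ and $L_0$ are both odd.

Suppose that $\varphi\le\mu+1$, and apply Proposition \ref{prop-surplus} to the reduced pair with $I=\alpha(J^*)$. If $\varphi\le\mu$, then $\sigma(N(I))\le\mu$. If $\varphi=\mu+1$, then $\varepsilon=1$ because $\mu\equiv n\pmod 2$, and again $\sigma(N(I))\le\mu$.

Suppose that $\varphi=\mu+2$. By (\ref{eq-two}), $(I_0,J_0)$ is a reduced pair with $|K_0|$ odd. Take a pair $(I,J)$ as in Lemma \ref{lem-key}. For this pair $\varepsilon$ is positive and even. So $\varepsilon=2$ and $\sigma(N(I))\le\mu$. This proves (\ref{eq-formula}).

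The sets $Z$, $\alpha(J^*)$ and $\alpha(J^*\setminus\{z\})$, $z\in Z$, are determined by $O(n^2)$ ranks of submatrices of $T$. By (\ref{eq-union}), they give all $O(n^2)$ sets in (\ref{eq-formula}), and each surplus is evaluated in time $O(n^2)$. We do this for all nonadjacent pairs $s,t$, using $O(n^4)$ rank computations and $O(n^6)$ further steps. Lemmas \ref{lem-mu} and \ref{lem-CG} complete the proof.
\hfill$\square$

\subsection{A system of paths and cycles}

Let $r=\rank T[I^*,J^*]$, and fix a nonsingular submatrix $T[I',J']$ of $T[I^*,J^*]$ of order $r$. A nonzero term in the expansion of its determinant is a bijection $\pi:I'\to J'$ such that $v\pi(v)\in E$ for all $v\in I'$. The arcs $(v,\pi(v))$ form a digraph on $V$ whose components are directed cycles, possibly of length two, and directed paths, possibly trivial.

Reversing an odd cycle preserves the sign of the bijection and negates the product of the entries. Hence the terms with an odd cycle cancel in pairs: reverse the odd cycle that contains the first vertex, in a fixed order, lying on any odd cycle. So some $\pi$ has no odd cycle. We fix such a $\pi$ and call its digraph $D$. It has $r$ arcs, with tails in $I^*$ and heads in $J^*$. By a \emph{path of $D$} we mean a component of $D$ that is a path.

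The digraph $D$ does not depend on any reduced pair, yet it fits all of them.

\begin{prop}\label{prop-D}
Let $(I,J)$ be a reduced pair.
\begin{enumerate}[(i)]
\item Every vertex of $J^*\setminus J$ is the head of an arc of $D$.
\item For each cell $H$, the digraph $D[H]$ consists of even cycles of $D$ and exactly one path. This path has an odd number of vertices.
\item An arc of $D$ with head in $K$ has its tail in $K$. Hence $K$ contains or avoids each cycle of $D$, and meets each path of $D$ in an initial segment.
\item An arc of $D$ with tail in $S$ has its head in $C\cup L$. An arc leaving $K$ or leaving a cell has its head in $S$. No arc leaves $L$.
\end{enumerate}
\end{prop}

\begin{proof}
At most $|I^*\setminus I|$ arcs have their tail outside $I$, and at most $|J^*\setminus J|$ arcs have their head outside $J$. By Proposition \ref{prop-structure}(i), every other arc lies inside a cell. A cell $H$ is odd and $D$ has no odd cycle, so $H$ spans at most $|H|-1$ arcs. Therefore
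$$r\le|I^*\setminus I|+|J^*\setminus J|+\rank T[I,J].$$
Since $f(I,J)=\varphi$, equality holds. So all the above bounds are attained, which gives (i) and (ii), and no arc is counted twice. The latter means that every arc has its tail in $I$ or its head in $J$. Together with Proposition \ref{prop-structure}(i), this gives (iii) and (iv).
\end{proof}

We call the path in (ii) the \emph{spine} of the cell $H$.

\begin{lemma}\label{lem-odd}
Let $(I_1,J_1)$ and $(I_2,J_2)$ be reduced pairs, and let $P$ be a path of $D$. For $i=1,2$, suppose that $P$ has a first vertex $u_i$ outside $K_i$, and that $u_i\in S_i$. If $u_1$ precedes $u_2$ and $u_2\in C_1$, then the distance from $u_1$ to $u_2$ along $P$ is odd.
\end{lemma}

\begin{proof}
Let $H$ be the cell of $(I_1,J_1)$ containing $u_2$. Since $u_2$ is on no cycle of $D$, the spine $P_H$ of $H$ is a subpath of $P$ containing $u_2$. By Proposition \ref{prop-D}(iv), after $u_1$ and up to the end of $P_H$, the path $P$ consists alternately of spines of cells of $(I_1,J_1)$ and single vertices of $S_1$. Spines have an odd number of vertices, so the distance from $u_1$ to the first vertex of $P_H$ is odd.

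It remains to show that an even number of vertices of $P_H$ precede $u_2$. These vertices, together with some even cycles of $D$, make up $H\cap K_2$. So it suffices to prove that $|H\cap K_2|$ is even.

Let $U=H\cap S_2$. Then $u_2\in U$. Consider a vertex $x\in U$ other than the last vertex of $U$ on $P_H$. Following $D[H]$ from $x$, we reach a next vertex $x'$ of $U$, where possibly $x'=x$. By Proposition \ref{prop-D}(iv), the vertices strictly between $x$ and $x'$ form the spine of a cell $H_x$ of $(I_2,J_2)$. The rest of $H_x$ is covered by even cycles of $D$. Every cycle of $D$ lies inside $H$ or avoids $H$, because the spine of $H$ is part of $P$. Hence $|H\cap H_x|$ is odd. Different vertices $x$ give different spines, and thus different cells $H_x$.

By Proposition \ref{prop-structure}(i), each of the disjoint sets $H\cap H_x$ and $H\cap K_2$ is a union of components of $G[H]-U$. The sets $H\cap H_x$ supply $|U|-1$ odd components. If $|H\cap K_2|$ were odd, we would have $o(G[H]-U)\ge|U|$. This contradicts (\ref{eq-fc}), since $G[H]$ is factor-critical.
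\end{proof}

\begin{lemma}\label{lem-three}
Let $(I,J)$ and $(I_i,J_i)$, $i=1,2,3$, be reduced pairs such that $I_i\cup I_j=I$ whenever $i\ne j$. Then $K\setminus(K_1\cup K_2\cup K_3)$ has even size.
\end{lemma}

\begin{proof}
Let $Q=K\setminus(K_1\cup K_2\cup K_3)$. By Proposition \ref{prop-D}(iii), $Q$ contains or avoids each cycle of $D$, and these cycles are even. So it is enough to show that $Q$ meets no path of $D$.

Suppose that $Q$ meets a path $P$, and let $u_i$ be the first vertex of $P$ outside $K_i$. Since $K$ meets $P$ in an initial segment, $u_i\in K$. We claim that $u_i\in S_i$. If $u_i$ has a predecessor on $P$, this follows from Proposition \ref{prop-D}(iv). Otherwise $u_i$ is not the head of an arc, and $u_i\notin J$. By Proposition \ref{prop-D}(i), $u_i\notin J^*$. So $u_i$ lies neither in $J_i$ nor in $K_i$, and the claim holds.

For $i\ne j$, we have $u_j\in K\subseteq I_i\cup I_j$ and $u_j\notin I_j$. Thus $u_j\in I_i$, and in particular $u_j\neq u_i$. If $u_i$ precedes $u_j$, then $u_j\notin K_i$, so $u_j\in C_i$. By Lemma \ref{lem-odd}, any two of $u_1,u_2,u_3$ are at odd distance along $P$. This is impossible for three vertices of a path.
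\end{proof}

\subsection{Proof of Lemma \ref{lem-key}}

Among the reduced pairs with $|K|$ odd, choose $(I,J)$ with $I$ minimal. By Lemma \ref{lem-pairs}(i), there is a set $R\subseteq Z$ with $I=\alpha(J^*\setminus R)$. Choose $R$ minimal, and suppose that it contains three distinct vertices $z_1,z_2,z_3$.

By Lemma \ref{lem-pairs}(ii), there are reduced pairs $(I_i,J_i)$ with
$$I_i=\alpha\big(J^*\setminus(R\setminus\{z_i\})\big),\qquad i=1,2,3.$$
Each $I_i$ is a proper subset of $I$, by the choice of $R$. By (\ref{eq-union}), $I_i\cup I_j=I$ for $i\ne j$. Since $J_i\supseteq J$, Proposition \ref{prop-structure}(iii) gives $K_i\subseteq K$.

Let $\Lambda$ be a nonempty subset of $\{1,2,3\}$. By Lemma \ref{lem-pairs}(iii), there is a reduced pair $(I_\Lambda,J_\Lambda)$ with $J_\Lambda=\bigcup_{i\in\Lambda}J_i$. For $i\in\Lambda$ we have $I_\Lambda\subseteq I_i\subsetneq I$, so $|K_\Lambda|$ is even by the choice of $(I,J)$. By Proposition \ref{prop-structure}(iii),
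$$K_\Lambda=V\setminus N[J_\Lambda]=\bigcap_{i\in\Lambda}K_i.$$
Inclusion and exclusion now shows that $|K_1\cup K_2\cup K_3|$ is even. By Lemma \ref{lem-three}, $|K|$ is even, a contradiction. Hence $|R|\le2$.
\hfill$\square$

\section{Proof of Theorem \ref{th:main2}}

An instance of \textsc{Partitioned Subgraph Isomorphism} consists of a pattern graph $F$, a host graph $H$, and a homomorphism $\gamma$ from $H$ to $F$. A \emph{solution} is a subgraph of $H$ that $\gamma$ maps isomorphically onto $F$. Put $p=|V(F)|$ and $k=|E(F)|$.

\begin{lemma}[\cite{CFK15,Marx10}]\label{lem-PSI}
Deciding whether a solution exists is $\mathrm{W}[1]$-hard with parameter $k$. Unless the Exponential Time Hypothesis fails, it cannot be done in time $g(k)|V(H)|^{o(k/\log k)}$ for any function $g$.
\end{lemma}

We may assume that $F$ has minimum degree at least three. Indeed, isolated vertices of $F$ are handled directly. We then add three universal vertices to both $F$ and $H$, and let $\gamma$ map the new vertices bijectively to each other. This changes $k$ by at most a constant factor. Now $p\ge4$ and $k\ge3p/2$, so $2k-p-1\ge k$.

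The following construction adapts the usual reduction from \textsc{Clique} to \textsc{Hall Set}, see \cite{CFK15}. The graph $G$ has as vertices
\begin{enumerate}[(i)]
\item the vertices of $H$, and two vertices $a_e$ and $b_e$ for each $e\in E(H)$;
\item a set $W$ of $2k-p-1$ vertices, which includes distinct vertices $w_h$, $h\in E(F)$;
\item a set $Q$, specified below.
\end{enumerate}
Put $A=\{a_e:e\in E(H)\}$ and $B=V(H)\cup W\cup\{b_e:e\in E(H)\}$. Choose $|Q|\in\{|B|+2k,\,|B|+2k+1\}$ so that $G$ has even order. Join $a_e$ to $b_e$, to both ends of $e$, and to all of $W$. Join $b_e$ to $w_{\gamma(e)}$. Make $Q$ a clique and join it to all of $B$. There are no other edges. The graph $G$ is connected, has at least $2k+2$ vertices, and is built in polynomial time.

For $E'\subseteq E(H)$, let $A'=\{a_e:e\in E'\}$, and let $V(E')$ be the set of ends of the edges in $E'$. If $E'$ is nonempty, then
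\begin{equation}\label{eq-hall}
|N(A')|=|A'|+|V(E')|+2k-p-1.
\end{equation}

\begin{lemma}\label{lem-red}
Every matching of $G$ with fewer than $k$ edges lies in a perfect matching. Some matching with $k$ edges lies in no perfect matching if and only if the instance has a solution.
\end{lemma}

\begin{proof}
Let $E'$ be the edge set of a solution, and let $M=\{b_ew_{\gamma(e)}:e\in E'\}$. This is a matching with $k$ edges, and it covers $2k$ vertices of $N(A')$. By (\ref{eq-hall}), the stable set $A'$ has only $|A'|-1$ neighbours in $G-V(M)$. So $M$ lies in no perfect matching.

Conversely, let $M$ be a matching with at most $k$ edges that lies in no perfect matching. Suppose that $A\setminus V(M)$ could be matched into $B\setminus V(M)$. We could then match the rest of $B$ into $Q\setminus V(M)$, and the rest of $Q$ among itself, a contradiction. By Hall's theorem, there is therefore a nonempty set $E'\subseteq E(H)$ with $|N(A')\setminus V(M)|<|A'|$. By (\ref{eq-hall}),
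$$|N(A')\cap V(M)|\ge |V(E')|+2k-p.$$

Let $j=|\gamma(E')|$. The only edges of $G$ inside $N(A')$ are the edges $b_ew_{\gamma(e)}$ with $e\in E'$, and $M$ contains at most $j$ of them. Thus $|N(A')\cap V(M)|\le|M|+j$.

Let $x$ be the number of vertices of $F$ that are incident with no edge of $\gamma(E')$. Then $|V(E')|\ge p-x$. Since $F$ has minimum degree at least three, $k-j\ge 3x/2$. Combining these inequalities, we obtain
$$x\ \ge\ p-|V(E')|\ \ge\ (k-|M|)+(k-j)\ \ge\ (k-|M|)+\frac{3x}{2}.$$
Hence $x=0$, $|M|=k$, $j=k$ and $|V(E')|=p$. So $\gamma$ maps $V(E')$ bijectively onto $V(F)$, and maps $E'$ onto $E(F)$. Therefore $E'$ is the edge set of a solution.
\end{proof}

By Lemma \ref{lem-red}, $G$ is $(k-1)$-extendable, and it fails to be $k$-extendable exactly when the instance has a solution. Theorem \ref{th:main2} now follows from Lemma \ref{lem-PSI}.

\end{document}
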